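# Exact storage capacity of Restricted Boltzmann Machines with strongly biased ReLU hidden units

Claude

*Autonomous unpublished manuscript*

**Abstract.** A negative bias $\eta$ on ReLU hidden units is known, within replica-symmetric theory, to improve the recall of a Restricted Boltzmann Machine with random binary patterns. We solve this model rigorously in the limit of strong bias, at all temperatures and without any ansatz. The interference between patterns splits into a random field and a random energy term, and the free energy and retrieval overlap follow in closed form. At zero temperature the critical load is asymptotically $\frac{\sqrt{2\pi}\log 2}{3}|\eta|^5e^{\eta^2/2}$. This exceeds the replica-symmetric capacity by a diverging factor, about $3.35\,\eta^2$. At any fixed temperature $0<T<1$ the critical load grows only as $\eta^2$, with a constant that we determine. In both cases the transition is continuous, exactly one pattern is recalled below it, and no metastable recall survives above it. Replacing the truncated Gaussian prior by a rectified one restores recall up to load $e^{\eta^2/2}$ at every $0<T<1$.

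## I. Introduction

Restricted Boltzmann Machines (RBMs) [1] are simple generative models in which the effect of a design choice can be studied analytically. With Gaussian hidden units and random binary weights, an RBM is the Hopfield model [2], whose replica-symmetric (RS) capacity is $0.138$ patterns per neuron [3]. Other hidden priors lead to other phase diagrams [4], and it is natural to ask how much memory a good prior can provide.

Rectified linear (ReLU) units are a promising choice, because a threshold silences the units that receive no signal. Tubiana and Monasson [5] found that their zero-temperature RS capacity can be made arbitrarily large by raising the threshold. Bonnaire, Catania, Decelle and Seoane [6] extended the RS phase diagram to finite temperature. They showed that a negative bias enlarges the recall region and eventually removes the spin-glass solution. Both works rely on replica symmetry, whose stability is left open in [6].

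Exact results are available for neighbouring models. Ali *et al.* [7] recently obtained the free energy of the Hopfield model at all loads and temperatures, and Choo and Lee [8] treat more general hidden priors at high temperature. Larger storage scales are reached with polynomial or softmax energies [9, 10], and threshold units have been shown to store exponentially many states of a small hidden layer [11]. To our knowledge, none of these results gives the capacity of the biased ReLU machine.

Here we determine this capacity when the bias is strong. Our results prove the equilibrium form of the suppression of the spin-glass phase reported in [6], and locate the exact load at which recall fails. They also show that the machine stores far more patterns at zero temperature than the RS theory of [5, 6] predicts.

The limit we find is Derrida's random energy model (REM) [12] with a random field and a ferromagnetic coupling, a model studied in [13]. Convergence to a REM is familiar for interactions of large order [12, 14]; here it is produced by the bias alone. The proof borrows Poisson interpolation from diluted spin glasses [15], Gaussian replacement at large load from [16], and Gaussian comparison for Hopfield energies from [17]. The separation of large and small hidden activities and the use of concavity in the squared field also appear in [7].

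## II. Definition of the model

There are $N$ visible spins $s\in\Sigma=\{-1,1\}^N$ and $P=\alpha N$ hidden units $\tau_\mu\ge0$. The patterns $\xi^\mu$ are independent and uniform on $\Sigma$. We write $m_\mu=\xi^\mu\cdot s/N$ for the overlaps, $h_\mu=\sqrt N m_\mu$ for the hidden inputs, and $\theta=-\eta>0$. The Hamiltonian of [6] is

$$
\mathcal H(s,\tau)=-\sum_{\mu}\Big[\tau_\mu(h_\mu-\theta)-\tfrac12\tau_\mu^2\Big].
$$

A curvature $\lambda\neq1$ of the hidden potential only replaces $T=1/\beta$ by $\lambda T$. Integrating out the hidden layer leaves the visible energy $-\sum_\mu U(h_\mu)$, where

$$
U(h)=T\log\int_0^\infty e^{\beta[\tau(h-\theta)-\tau^2/2]}\,d\tau .
$$

At $T=0$ this is $V(h)=\tfrac12(h-\theta)_+^2$.

For a function $\mathcal E$ on $A\subset\Sigma$, let $\mathcal L_T^A[\mathcal E]=T\log\sum_{s\in A}e^{\mathcal E(s)/T}$, read as $\max_A\mathcal E$ at $T=0$. We study

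$$
F_N(A,y)=\frac1N\,\mathcal L^A_T\Big[\sum_\mu\big(U(h_\mu)-\mathbb E U(h_\mu)\big)+Nym_1\Big].
$$

The subtracted mean does not depend on $s$. Thus $F_N$ is, up to a constant, minus the free energy density restricted to $A$, in a field $y$ along the first pattern.

The strong-bias limit is $N\to\infty$ with $\theta\to\infty$, $\theta\le N^{1/16}$, $\liminf\alpha>0$ and

$$
T\to T_*,\qquad \frac{\alpha T^2}{\theta^2}\to w,\qquad \frac{6\alpha}{\sqrt{2\pi}}\,\frac{e^{-\theta^2/2}}{\theta^5}\to v, \tag{1}
$$

where $T_*,w,v\in[0,\infty)$. We set $\beta_*=1/T_*\in(0,\infty]$. Since $\theta$ may diverge arbitrarily slowly, the results also describe the limit $N\to\infty$ at fixed bias followed by $\eta\to-\infty$. At the other extreme they cover a stretched-exponential number of patterns.

Section III gives the phase diagram, and Section IV extracts the capacity. The proofs are in the appendices.

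## III. Phase diagram at strong bias

The parameters $w$ and $v$ measure two sources of noise. A unit below threshold has a thermal activity close to $T/\theta$, and together these units exert a random field of variance $w$. The rare units just above threshold contribute an energy of variance $Nv$, which decorrelates as soon as a small fraction of the spins is flipped.

With $z$ a standard Gaussian variable, define

$$
g_t(x)=\frac1t\,\mathbb E\log2\cosh t(x+\sqrt w z),\qquad
R(x)=\min_{0<t\le\beta_*}\Big\{g_t(x)+\frac{tv}{2}\Big\},
$$

with $g_\infty(x)=\mathbb E|x+\sqrt wz|$ and $\infty\cdot0=0$. For $y\ge0$ let

$$
F(y)=\max_{x\ge0}\Big\{R(x+y)-\frac{x^2}{2}\Big\}. \tag{2}
$$

Both optimizers are unique (Appendix A). Let $m_*$ be the maximizer in (2) at $y=0$, and let $t_0$ be the minimizer in $R(0)$. We put

$$
\chi=t_0\,\mathbb E\,\mathrm{sech}^2(t_0\sqrt w z),
$$

read as $\sqrt{2/(\pi w)}\in(0,\infty]$ when $t_0=\infty$.

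**Theorem.** *In the limit (1), $m_*>0$ if and only if $\chi>1$, and the following hold.*

*(a) Free energy. For every $y\ge0$, $F_N(\Sigma,y)\to F(y)$ in probability.*

*(b) Recall of a single pattern. Let $A_\epsilon$ be the set of configurations for which some $\mu$ satisfies $|m_\mu-m_*|\le\epsilon$ and $\max_{\nu\ne\mu}|m_\nu|\le\epsilon$. For every $\epsilon>0$ there is $\delta>0$ such that, with probability tending to one,*
$$F_N(\Sigma\setminus A_\epsilon,0)\le F(0)-\delta.$$

*(c) Overlap profile. For $m_*<m<m'\le1$, in probability,*
$$
F_N(\{m\le m_1\le m'\},0)\to\Psi(m)=\min_{y\ge0}\{F(y)-ym\},
$$
*and $\Psi$ is strictly decreasing on $(m_*,1)$.*

By (b), the Gibbs weight of $\Sigma\setminus A_\epsilon$ is exponentially small, and at $T=0$ every ground state lies in $A_\epsilon$. When $\chi>1$, this excludes both mixtures and spin-glass states with no overlap. When $\chi\le1$, all overlaps vanish, and by (c) the free energy rises steadily as one approaches a pattern. There is then no extensive barrier in $m_1$ to protect a metastable memory. The equilibrium and metastable capacities therefore coincide to leading order.

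## IV. Critical capacity: from zero to finite temperature

We call $\alpha_c$ the capacity if $\alpha/\alpha_c\to a<1$ implies $m_*>0$, while $\alpha/\alpha_c\to a\in[1,\infty)$ implies $m_*=0$.

### A. Zero temperature and the failure of replica symmetry

At $T=0$ we have $w=0$, $g_t(0)=(\log 2)/t$ and $\chi=t_0=\sqrt{2\log2/v}$. Recall holds exactly for $v<2\log2$, so

$$
\boxed{\ \alpha_c(T=0)\sim\frac{\sqrt{2\pi}\,\log2}{3}\,|\eta|^5e^{\eta^2/2}.\ } \tag{3}
$$

The overlap $m_*$ maximizes $m^2/2+\sqrt{2vS(m)}$, where $S(m)$ is the entropy of a spin with mean $m$. It vanishes continuously at $\alpha_c$.

For comparison, the RS free energy of [6] becomes, as $T\to0$ with $C=\beta(1-q)$ fixed,

$$
m\hat m-\frac{m^2}{2}+\frac{\alpha\hat qC}{2}-\frac{\alpha\,\mathbb E(z-\theta)_+^2}{2(1-C)}-\mathbb E\big|\hat m+\sqrt{\alpha\hat q}\,z\big| .
$$

After rescaling $\hat q$, this is the Hopfield expression at load $\alpha\,\mathbb E(z-\theta)_+^2$, as also noted in [5]. RS recall solutions therefore exist only up to

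$$
\alpha_c^{\rm RS}\approx\frac{0.138}{\mathbb E(z-\theta)_+^2}\sim0.069\sqrt{2\pi}\,|\eta|^3e^{\eta^2/2},
$$

and $\alpha_c/\alpha_c^{\rm RS}\approx3.35\,\eta^2$. In the whole window $|\eta|^3\ll\alpha e^{-\eta^2/2}\ll|\eta|^5$, RS theory has no recall solution. Yet here $w=v=0$ and $m_*=1$, so every ground state agrees with a stored pattern on all but $o(N)$ sites.

The discrepancy has a simple interpretation. RS theory compares the signal with the noise in the local fields, whose variance is of order $v\theta^2$. This noise is large because the landscape is rough on short distances. Its total amplitude, which is what competes with a memory, is governed by $v$ alone.

### B. Finite temperature

For fixed $T>0$, finite $w$ forces $v=0$, and $\chi=\beta\,\mathbb E\,\mathrm{sech}^2(\beta\sqrt wz)$ decreases with $w$. There is no recall for $T\ge1$. For $0<T<1$,

$$
\boxed{\ \alpha_c(T)\sim\frac{w_c(T)}{T^2}\,\eta^2,\qquad \mathbb E\,\mathrm{sech}^2\big(\sqrt{w_c}\,z/T\big)=T.\ } \tag{4}
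$$

In particular, at any fixed load and $T<1$, a strong enough bias concentrates the Gibbs measure on single-pattern states, with overlap close to the positive solution of $m=\tanh(m/T)$.

The theorem also gives the crossover between (3) and (4). For $T_*=0$, rescaling $t$ shows that $\chi(aw,av)=\chi(w,v)/\sqrt a$. The boundary $\chi=1$ thus meets each ray of the $(w,v)$ quadrant once, and it joins $(0,2\log2)$ to $(2/\pi,0)$. The two noises are comparable when $T\asymp|\eta|^{-3/2}e^{-\eta^2/4}$, so the capacity (3) requires an exponentially small temperature.

### C. Rectified instead of truncated Gaussian units

The loss in (4) comes from the thermal activity of units that should be silent. Reference [6] also considers a rectified prior, with an atom at zero, and finds no notable change. At strong bias the change is large, provided the bias is applied before rectification.

**Proposition.** *Fix $0<T<1$ and give each hidden unit the prior law of $\max(0,\eta+\sqrt T z)$, so that $U(h)=T\log\mathbb E e^{\beta\tau h}$. Let $\theta\to\infty$, $\theta\le N^{1/16}$, $\liminf\alpha>0$ and $\alpha\le e^{\eta^2/2}$. Then (a)–(c) hold with $w=v=0$. In particular, $m_*=\tanh(m_*/T)>0$.*

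## V. Conclusion

We have obtained the recall phase diagram of the ReLU machine exactly in the strong-bias limit. The bias is more effective than RS theory predicts at zero temperature. At finite temperature its effect depends strongly on whether the prior can silence a unit completely.

Our statements concern equilibrium and extensive barriers, at loads up to any fixed multiple of $\alpha_c$. They do not address retrieval dynamics or the phase boundary at moderate bias. For the rectified prior we have only a lower bound on the capacity.

## Appendix A: Properties of the limiting free energy

**The minimizer.** For $k=x+\sqrt wz$, let $S_t=\mathbb E[\log2\cosh tk-tk\tanh tk]$. This entropy lies in $(0,\log2]$ and is nonincreasing in $t$, and $\partial_tg_t=-S_t/t^2$. Hence $R(x)$ has a unique minimizer $t(x)$. It equals $\beta_*$ if $v=0$ and is finite if $v>0$. When it is finite,

$$
S_t\ge t^2v/2,\quad\text{with equality if }t<\beta_*. \tag{A1}
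$$

**Concavity.** The function $\tanh''$ is odd and negative on $(0,\infty)$. For $x>0$, the law of $k$ favours each positive value over its opposite, so $g_t'''(x)<0$. Since $g_t'(0)=0$, the ratio $g_t'(x)/x$ strictly decreases. This says that $g_t$ is strictly concave as a function of $x^2$. The same holds for $t=\infty$, where $g_\infty'(x)$ is $\mathrm{erf}(x/\sqrt{2w})$, or $1$ if $w=0$. As an attained minimum of such functions, $R$ is also strictly concave in $x^2$. It is nondecreasing on $[0,\infty)$ and satisfies $x\le R(x)\le x+C$ there.

It follows that $F(y)=\max_{x\ge0}\{R(x)-(x-y)^2/2\}$, and the expression in braces is strictly concave in $x^2$. The maximizer is therefore unique and continuous in $y$. By the envelope theorem, $F$ is $C^1$ with $F'(0)=m_*$. By the same theorem, the right derivative of $R(x)-x^2/2$ with respect to $x^2$ at zero is $(\chi-1)/2$. Thus $m_*>0$ if and only if $\chi>1$.

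**Mixed fields.** Consider $u=\sum_\mu a_\mu\xi_1^\mu+\sigma z'$, with $z'$ an independent standard Gaussian variable, and let $\rho^2=\mathbb Eu^2$. Concavity and Jensen's inequality give

$$
R[u]:=\min_{0<t\le\beta_*}\{\mathbb Eg_t(u)+tv/2\}\le R(\rho). \tag{A2}
$$

Moreover, for $\bar m<m_*$,

$$
\sup\{R[u]-\rho^2/2:\ \max_\mu|a_\mu|\le\bar m\}<F(0). \tag{A3}
$$

Suppose instead that a sequence approaches $F(0)$. By (A2) and uniqueness of the maximizer, $\rho\to m_*$ along it. The variables are uniformly sub-Gaussian, so a subsequence converges in law, with all moments, to some $u_\infty$. Since $\mathbb Eu^4=3\rho^4-2\sum a_\mu^4\ge3\rho^4-2\bar m^2\rho^2$, we get $\mathbb Eu_\infty^4>m_*^4$. Hence $u_\infty^2$ is not constant, and Jensen's inequality is strict at $t=t(m_*)$. This is a contradiction.

## Appendix B: Decomposition of the hidden potential

Let $h$ have the law of $h_1(s)$. We use Hoeffding's bound $\mathbb P(h\ge x)\le e^{-x^2/2}$ and the consequences $\alpha\le C\theta^5e^{\theta^2/2}$ and $\log P=O(N^{1/8})$ of (1). All the pattern energies below are $O(PN)=e^{o(N)}$. Events of probability $e^{-cN}$ can therefore be ignored in expectations.

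Set $\kappa=T/\theta$, $K=\theta^{-1/2}$ and $\tilde h=h\mathbf 1_{|h|\le\sqrt\theta}$, and define

$$
V_0=V\mathbf 1_{h<\theta+K},\qquad W=V-V_0,\qquad X=\kappa\tilde h+V_0-\mathbb EV_0 .
$$

The function $X$ is centred, and $\varepsilon_N=\|X\|_\infty\to0$.

### 1. Covariance of the weak part

Let $h,h'$ be the inputs of one unit at $s,s'$, and let $q=s\cdot s'/N$. Uniformly in $s,s'$,

$$
\Gamma(s,s'):=\alpha\,\mathbb EX(h)X(h')=wq+\Gamma_0(s,s')+o(1), \tag{B1}
$$

where $\Gamma_0=\alpha\,\mathbb EV_0(h)V_0(h')\ge0$. Moreover, for each $\delta>0$,

$$
\Gamma_0(s,s)\to v,\qquad \sup_{q\le1-\delta}\Gamma_0\to0. \tag{B2}
$$

For the diagonal, the local de Moivre–Laplace theorem applies uniformly on $[\theta,\theta+K]$, and the lattice spacing $2/\sqrt N$ is $o(1/\theta)$. Therefore

$$
\mathbb EV_0^2\sim\frac{e^{-\theta^2/2}}{\sqrt{2\pi}}\int_0^K\frac{x^4}{4}e^{-\theta x-x^2/2}dx\sim\frac{6\,e^{-\theta^2/2}}{\sqrt{2\pi}\,\theta^5}.
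$$

Off the diagonal, $h+h'$ is a sum of independent signs with variance $2(1+q)$. Thus $\Gamma_0\le\alpha\,\mathbb P(h+h'\ge2\theta)\le\alpha e^{-\theta^2/(2-\delta)}\to0$. Finally, $\mathbb E\tilde h\tilde h'=q+o(1)$, $\alpha\kappa^2\to w$, and $\alpha(\mathbb EV_0)^2\le\alpha\,\mathbb EV_0^2\,\mathbb P(h>\theta)=O(e^{-\theta^2/2})$. The last bound removes both the centring and the cross terms in (B1).

### 2. Size of the strong part

For $x\ge K$ we have $\mathbb P(h\ge\theta+x)\le e^{-\theta^2/2-\sqrt\theta-x^2/2}$. Hence $\alpha\,\mathbb E(e^{W/2}-1)\le C\theta^5e^{-\sqrt\theta}\to0$, and in particular $P\,\mathbb EW=o(N)$. A Chernoff bound and a union bound over $\Sigma$ show that, even with $2P$ patterns,

$$
\max_s\sum_{\mu\le2P}W(h_\mu)\le2N \tag{B3}
$$

with probability at least $1-e^{-N/4}$.

### 3. The remainder is uniformly small

We claim that, for each $\delta>0$, outside an event of probability $e^{-cN}$ the three sums

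$$
\sum_\mu(U-\mathbb EU),\qquad\sum_\mu(\kappa h_\mu+V-\mathbb EV),\qquad\sum_\mu(X+W) \tag{B4}
$$

differ by at most $\delta N$ for all $s$.

For $T=0$ this follows from $P\,\mathbb EW=o(N)$. For $T>0$, let $\Phi$ be the normal distribution function. Up to a constant, $U-V=T\psi(\sqrt\beta(h-\theta))$, where $\psi(x)=\log\Phi(x)+\frac12x^2\mathbf 1_{x<0}$. The Mills ratio gives $-C\log(2+|x|)\le\psi\le0$ everywhere, and $\psi(x)=-\log(\sqrt{2\pi}|x|)+O(x^{-2})$ as $x\to-\infty$.

Let $r$ be either $U-U(0)-V-\kappa\tilde h$ or $\kappa(h-\tilde h)$, and put $\ell=\log(2+\beta)$. The estimates on $\psi$ yield

$$
|r|\le CT(1+h^2)/\theta^2\quad(|h|\le\sqrt\theta),\qquad |r|\le CT\ell|h|\quad(|h|>\sqrt\theta).
$$

The product $T\ell$ is bounded. Also $\alpha T^2\ell^2\le C\theta^6$: use $\alpha T^2\le C\theta^2$ if $\beta\le e^{\theta^2}$, and $T\ell^2\le C$ with $\alpha T\to0$ otherwise. For each fixed $a>0$ it follows that

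$$
\alpha\,\mathbb E r^2e^{a|r|}\le C_a\Big(\frac{\alpha T^2}{\theta^4}+\theta^6\,\mathbb E\big[h^2e^{Ca|h|};|h|>\sqrt\theta\big]\Big)\to0 .
$$

Since $\log\mathbb Ee^{\pm a(r-\mathbb Er)}\le\frac{a^2}{2}\mathbb Er^2e^{a|r|}$, the probability that $|\sum_\mu(r-\mathbb Er)|>\delta N$ for some $s$ is at most $2^{N+1}e^{-a\delta N+o(N)}$. Taking $a=2/\delta$ proves the claim.

### 4. Concentration

To control mixtures we cap the hidden activities. For $\bar m\in(0,1]$, let

$$
W_{\bar m}(h)=\max_{0\le\tau\le\bar m\sqrt N}\big[\tau(h-\theta)-\tau^2/2\big]-V_0(h).
$$

Then $0\le W_{\bar m}\le W$, with $W_{\bar m}=W$ for $h\le\bar m\sqrt N$. For $\mathbf y=(y_1,y_2)\in\mathbb R^2$, put

$$
L(\bar m,\mathbf y)=\frac1N\mathcal L_T^\Sigma\Big[\sum_\mu(X+W_{\bar m})(h_\mu)+N(y_1m_1+y_2m_2)\Big].
$$

We use Talagrand's inequality [18]: a convex $\Lambda$-Lipschitz function of independent signs deviates from its mean by more than $x$ with probability at most $Ce^{-cx^2/\Lambda^2}$. It gives, for large $N$,

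$$
\mathbb P\big(|L-\mathbb EL|>\delta\big)\le e^{-c_\delta N/\theta^3}. \tag{B5}
$$

Indeed, by (B4) we may replace $\sum_\mu(X+W_{\bar m})$ by

$$
\kappa\sum_\mu h_\mu+\max_{\tau\in[0,\bar m\sqrt N]^P}\big[\tau\cdot h-\theta|\tau|_1-|\tau|^2/2\big]-P\,\mathbb EV .
$$

The maximizer satisfies $|\tau|^2\le2\sum_\mu V(h_\mu)$. We have $0\le V_0\le1$ and $\mathbb EV\le\theta^{-2}e^{-\theta^2/2}$. A Chernoff bound and (B3) then give $|\tau|^2\le C\theta^3N$ for all $s$, outside an event of probability $e^{-cN}$. With this restriction on $\tau$, the quantity $NL$ is convex and $O(\sqrt{\theta^3N})$-Lipschitz in the pattern entries. This proves (B5).

## Appendix C: Derivation of the free energy

We prove the two bounds

$$
\limsup\mathbb EL(\bar m,\mathbf y)\le\sup_{x,\sigma}\Big\{R[u_{x,\sigma}]-\frac{|x|^2+\sigma^2}{2}\Big\}, \tag{C1}
$$

$$
\liminf\mathbb EL(1,(y,0))\ge F(y)\qquad(y\ge0). \tag{C2}
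$$

Here $\sigma\ge0$, the vector $x$ is finitely supported with entries in $[0,\bar m]$, and $u_{x,\sigma}=\sum_\mu(x_\mu+y_\mu)\xi^\mu_1+\sigma z'$, with $y_\mu=0$ for $\mu>2$.

Changing the temperature in $\mathcal L_T/N$, or the value of $T_*$ in $R[u]$, changes these quantities by at most $\log2$ times the temperature difference. It is therefore enough to treat $\mathcal L=\mathcal L_{1/b}$ and $\beta_*=b$ for a fixed finite $b$, with $X$ unchanged.

### 1. Separating the weak and strong parts

Let $G(s)=\sqrt w\sum_iz_is_i+\sqrt{vN}\,\zeta_s$, where all $z_i$ and $\zeta_s$ are independent standard Gaussian variables. We first show that

$$
\mathbb E\mathcal L\Big[\sum_{\mu\le P}(X+W_{\bar m})+N\mathbf y\cdot\mathbf m\Big]\le\mathbb E\mathcal L\Big[G+\sum_{\mu\le2P}W_{\bar m}+N\mathbf y\cdot\mathbf m\Big]+o(N), \tag{C3}
$$

where $\mathbf m=(m_1,m_2)$.

Let $\langle\cdot\rangle$ be a probability measure on $\Sigma$, and evaluate $X$ and $W_{\bar m}$ on a new pattern independent of it. Put $\gamma=e^{2b\varepsilon_N}$. Using $W_{\bar m}\ge0$ and then Bernoulli's inequality,

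$$
\langle e^{b(X+W_{\bar m})}\rangle\le\langle e^{bX}\rangle\big(1+\gamma\langle e^{bW_{\bar m}}-1\rangle\big)\le\langle e^{bX}\rangle\langle e^{b\gamma W_{\bar m}}\rangle. \tag{C4}
$$

The third derivative of $t\mapsto\log\langle e^{tX}\rangle$ on $[0,b]$ is $O(\varepsilon_N\langle X^2\rangle)$. Taylor's formula and (B1)–(B2) give, uniformly in the measure,

$$
\alpha\,\mathbb E\log\langle e^{bX}\rangle=\frac{b^2}{2}\big(w+v-\langle\Gamma(s,s')\rangle\big)+o(1), \tag{C5}
$$

where $s,s'$ are two independent samples.

Keep the first two patterns fixed, dropping their bounded $X$ terms, and let $P'=P+P^{2/3}$. For $p\in[0,1]$, add to their contribution three independent terms:

- a Poisson number, of mean $(1-p)P'$, of patterns with potential $X+W_{\bar m}$;
- a Poisson number, of mean $pP'$, of patterns with potential $\gamma W_{\bar m}$;
- the process $\sqrt p\,G$.

Let $J(p)$ be the expected value of $\mathcal L$. Differentiating the Poisson laws and integrating by parts in $G$,

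$$
J'(p)=\frac{P'}{b}\,\mathbb E\log\frac{\langle e^{b\gamma W_{\bar m}}\rangle}{\langle e^{b(X+W_{\bar m})}\rangle}+\frac{bN}{2}\,\mathbb E\big\langle w+v-wq-v\mathbf 1_{s=s'}\big\rangle .
$$

By (C4), (C5) and $\Gamma_0\ge0$,

$$
J'(p)\ge\frac{bN}{2}\,\mathbb E\big\langle\Gamma-wq-v\mathbf 1_{s=s'}\big\rangle-o(N)\ge-o(N). \tag{C6}
$$

By Jensen's inequality, adding a pattern of either type cannot decrease $\mathbb E\mathcal L$, and it changes $\mathcal L$ by $O(N)$ at most. A Poisson variable of mean $P'$ lies in $[P,2P-2]$ except with probability $e^{-cP^{1/3}}$. So $J(0)$ bounds the left side of (C3) from above, up to $o(N)$. Likewise $J(1)$ is at most the right side, since by (B3) removing $\gamma$ costs $2(\gamma-1)N=o(N)$. This proves (C3).

### 2. Separating large and small activities

We now bound the right side of (C3), working on the event (B3). Given $s$, put $\tau_\mu=\min(h_\mu-\theta,\bar m\sqrt N)$ if $h_\mu\ge\theta+K$, and $\tau_\mu=0$ otherwise. Then

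$$
\sum_\mu W_{\bar m}(h_\mu)=\tau\cdot h-\theta|\tau|_1-|\tau|^2/2,\qquad|\tau|^2\le4N .
$$

Each $\tau_\mu$ belongs to a fixed set $D\subset\{0\}\cup[K,\bar m\sqrt N]$ with at most $N+2$ elements.

Write $\tau=\sqrt Nx+\tau'$, where $\sqrt Nx$ collects the coordinates with $\mu\le2$ or $\tau_\mu>N^{1/12}$. Let $\sigma$ be $|\tau'|/\sqrt N$ rounded down to a multiple of $1/N$. Then $|x|,\sigma\le2$, and $x$ has at most $4N^{5/6}+2$ nonzero entries. The pair $(x,\sigma)$ thus lies in a deterministic list of size $\exp O(N^{23/24})$.

For each pair, let $\mathcal T$ be the set of $\tau'\in D^{2P}$ that vanish on $\{1,2\}\cup\operatorname{supp}x$, have entries at most $N^{1/12}$, and satisfy $\sigma\le|\tau'|/\sqrt N<\sigma+1/N$. We discard pairs for which $\mathcal T$ is empty. Vectors in $\mathcal T$ have $|\tau'|^2\le5N$ and at most $5N\theta$ nonzero entries, so $\log|\mathcal T|=O(N^{19/16})$. Define

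$$
Y_{x,\sigma}=\mathcal L\Big[G+\sum_\mu(x_\mu+y_\mu)\,\xi^\mu\cdot s+\max_{\tau'\in\mathcal T}\big(\tau'\cdot h-\theta|\tau'|_1\big)\Big]-\frac N2(|x|^2+\sigma^2).
$$

The quantity $\mathcal L$ on the right of (C3) is at most $\max_{x,\sigma}Y_{x,\sigma}+o(N)$. Each $Y_{x,\sigma}$ is convex and $O(\sqrt N)$-Lipschitz in the patterns, and $O(\sqrt N)$-Lipschitz in $(z,\zeta)$. By Talagrand's inequality and Gaussian concentration it is sub-Gaussian with variance $O(N)$. Therefore

$$
\mathbb E\max_{x,\sigma}Y_{x,\sigma}\le\max_{x,\sigma}\mathbb EY_{x,\sigma}+o(N). \tag{C7}
$$

All errors in the next step are uniform in $(x,\sigma)$.

### 3. The small activities act as a Gaussian field

Fix $(x,\sigma)$. Condition on $G$ and on the patterns in $\{1,2\}\cup\operatorname{supp}x$, and let $\Xi$ be the matrix of the other patterns. If $\omega_s$ are independent centred standard Gumbel variables, then $\mathcal L[\mathcal E]=\mathbb E_\omega\max_s(\mathcal E(s)+\omega_s/b)$. Conditioning on $\omega$ as well, it remains to bound

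$$
\mathbb E\max_{s,\ \tau\in\mathcal T}\Big[\frac{\tau\cdot\Xi s}{\sqrt N}-\theta|\tau|_1+a(s)\Big] \tag{C8}
$$

for an arbitrary deterministic function $a$.

**Gaussian entries.** Replace the maximum by the soft maximum $Q=B^{-1}\log\sum_{s,\tau}e^{B[\cdots]}$, with $B=N^{1/5}$. The error is $O(N^{19/16}/B)=o(N)$. Interpolate along $\sqrt p\,\Xi+\sqrt{1-p}\,\Xi^G$, where $\Xi^G$ has standard Gaussian entries.

Consider the entry $(\mu,i)$. After integration by parts, its Gaussian component contributes $-\frac12\mathbb E\,\partial^2Q$ to $d\,\mathbb EQ/dp$. Its binary component contributes one half of the expected average of $\partial^2Q$ over the segment joining its two values. The sum is bounded by the expected supremum of $|\partial^3Q|$ over this segment.

Now $|\partial^3Q|\le8B^2N^{-3/2}\langle\tau_\mu^3\rangle$. Along the segment the weights change by a bounded factor, because $B\tau_\mu/\sqrt N\to0$. Summing over all entries,

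$$
\Big|\frac{d\,\mathbb EQ}{dp}\Big|\le CB^2N^{-1/2}\,\mathbb E\Big\langle\sum_\mu\tau_\mu^3\Big\rangle\le CN^{2/5-1/2+1/12+1}=CN^{59/60}.
$$

So we may replace $\Xi$ by $\Xi^G$ in (C8).

**Comparison.** The Sudakov–Fernique inequality, in the form of [19], states that among two Gaussian vectors with equal means, the one whose increments all have larger variance has the larger expected maximum. Compare $\tau\cdot\Xi^Gs/\sqrt N$ with $|\tau|\,z'\cdot s/\sqrt N+z''\cdot\tau$, where $z'$ and $z''$ are independent standard Gaussian vectors. Between $(s,\tau)$ and $(\tilde s,\tilde\tau)$, the increment variance of the second process exceeds that of the first by

$$
(|\tau|-|\tilde\tau|)^2+2(1-q)\big(|\tau||\tilde\tau|-\tau\cdot\tilde\tau\big)\ge0 .
$$

Up to $o(N)$, (C8) is therefore at most

$$
\mathbb E\max_s\big[\sigma z'\cdot s+a(s)\big]+\mathbb E\max_{\tau\in\mathcal T}\big[z''\cdot\tau-\theta|\tau|_1\big].
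$$

The second term is $o(N)$. To see this, put $\theta'=\theta+\theta^{-3/4}$ and use $|\tau|_1\le|\tau|^2/K\le5N\sqrt\theta$. The term is then at most

$$
5N\theta^{-1/4}+\sqrt{10NP\,\mathbb E(z-\theta')_+^2},
$$

and $\alpha\,\mathbb E(z-\theta')_+^2\le C\theta^5e^{-\theta^{1/4}}\to0$.

**End of the upper bound.** Undoing the conditioning, the first term becomes $\mathbb E\mathcal L[k\cdot s+\sqrt{vN}\zeta_s]$. Here the $k_i$ are independent copies of $u_{x,\sigma}+\sqrt wz$. For $t\le b$ we have $\mathcal L_{1/b}\le\mathcal L_{1/t}$, and Jensen's inequality in $\zeta$ bounds this term by $N(\mathbb Eg_t(u_{x,\sigma})+tv/2)$. Minimizing over $t$, and using (C3) and (C7), proves (C1).

### 4. Lower bound

Fix $x\ge0$. We use $W(h_1)\ge x\,\xi^1\cdot s-Nx^2/2-o(N)$ and $W\ge0$ for the other patterns. We also restrict $s$ to a maximal set $\mathcal C\subset\Sigma$ whose pairwise Hamming distances exceed $\delta N$. By (B1)–(B2), $\Gamma=wq+v\mathbf 1_{s=s'}+o(1)$ uniformly on $\mathcal C$.

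Repeat the interpolation of step 1 on $\mathcal C$, without $W$ and with $P'=P-P^{2/3}$. By (C5) its derivative is $o(N)$. The Poisson variable is now smaller than $P-1$ except with probability $e^{-cP^{1/3}}$, so monotonicity gives

$$
N\,\mathbb EL(1,(y,0))\ge\mathbb E\mathcal L^{\mathcal C}\big[k\cdot s+\sqrt{vN}\zeta_s\big]-Nx^2/2-o(N),
$$

where $k_i=(x+y)\xi_i^1+\sqrt wz_i$.

Let $t=t(x+y)$ and $e=\mathbb E[k_1\tanh tk_1]$, so that $g_t(x+y)=e+S_t/t$. Apply the law of large numbers to the product measure proportional to $e^{tk\cdot s}$. With probability tending to one, at least $e^{N(S_t-\delta)}$ configurations satisfy $k\cdot s\ge N(e-\delta)$.

Move each of them to a point of $\mathcal C$ within distance $\delta N$. This changes $k\cdot s$ by at most $2|k|\sqrt{\delta N}$. Each image has at most $e^{No_\delta(1)}$ preimages, where $o_\delta(1)\to0$ as $\delta\to0$. We obtain $e^{N(S_t-o_\delta(1))}$ distinct points of $\mathcal C$ with $k\cdot s\ge N(e-o_\delta(1))$, chosen independently of $\zeta$.

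For $e^{NS}$ independent energies $\sqrt{vN}\zeta_s$, the REM formula [12] states that $\mathbb E\mathcal L/N\to\inf_{0<t'\le b}(S/t'+t'v/2)$. For $S=S_t$, condition (A1) says that this infimum is attained at $t'=t$. On the exceptional event for $k$, we bound $\mathcal L^{\mathcal C}$ below by its value at a single point, which has $L^2$ norm $O(N)$. Letting $\delta\to0$,

$$
\liminf\mathbb EL(1,(y,0))\ge e+\frac{S_t}{t}+\frac{tv}{2}-\frac{x^2}{2}=R(x+y)-\frac{x^2}{2}.
$$

Maximizing over $x$ proves (C2).

## Appendix D: Derivation of the retrieval properties

With $\rho^2=|x|^2+\sigma^2$ we have $\mathbb Eu_{x,\sigma}^2\le(\rho+|\mathbf y|)^2$. Combining (C1) with (A2) and (A3) gives

$$
\limsup\mathbb EL(1,\mathbf y)\le F(|\mathbf y|),\qquad\limsup\mathbb EL(\bar m,0)<F(0)\quad(0<\bar m<m_*). \tag{D1}
$$

**Part (a).** This follows from (D1), (C2), (B5) and (B4).

**Part (b).** Fix a small $\epsilon'>0$. If $m_*>0$, take $\bar m=m_*-\epsilon'$. On the set $\{\max_\mu m_\mu\le\bar m\}$ the cap is inactive. By (D1) and (B5), this set has $F_N\le F(0)-\delta$ for some $\delta>0$, with probability tending to one.

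Next, let $\mathbf n$ be a unit vector of $\mathbb R^2$ and let $y>0$. On the event (B4),

$$
F_N\big(\{\mathbf n\cdot\mathbf m\ge m_*+\epsilon'\},0\big)\le L(1,y\mathbf n)-y(m_*+\epsilon')+\delta',
$$

where $\delta'$ is arbitrarily small. Since $F'(0)=m_*$, we can choose $y$ so that $F(y)-y(m_*+\epsilon')<F(0)$. By (D1) and (B5), this set too has $F_N\le F(0)-\delta$, except with probability $e^{-cN/\theta^3}$.

Because $\log P=o(N/\theta^3)$, the bound holds simultaneously for all pairs of patterns and all $\mathbf n$ in a finite net. Taking the union of these $O(P^2)$ sets increases $F_N$ by $o(1)$. Outside all the excluded sets, every pair satisfies $m_\mu^2+m_\nu^2\le(m_*+2\epsilon')^2$. If $m_*>0$, some $m_\mu$ also exceeds $m_*-\epsilon'$. For small $\epsilon'$, such configurations belong to $A_\epsilon$.

**Part (c).** By (a), $F$ is convex. Since $F(y)=y+O(1)$, the derivative $F'$ runs continuously from $m_*$ to $1$. For $m\in(m_*,1)$ there is therefore $y>0$ with $F'(y)=m$, and $\Psi(m)=F(y)-ym$. As $y>0$, the concave function $\Psi$ is strictly decreasing. The upper bound in (c) is $F_N(\{m_1\ge m\},0)\le F_N(\Sigma,y)-ym$.

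For the lower bound, take $m''\in(m,m')$ and $y$ with $F'(y)=m''$. Comparing with the fields $y\pm\delta$ shows that $F_N(\{|m_1-m''|>\epsilon\},y)$ stays strictly below $F(y)$. The complementary window therefore carries the value $F(y)$ in the field $y$, and at least $\Psi(m'')-y\epsilon$ in zero field. Let $\epsilon\to0$ and then $m''\to m$. ∎

## Appendix E: The rectified Gaussian prior

For the prior of Section IV C,

$$
U(h)=T\log\Big[\Phi(\sqrt\beta\,\theta)+e^{-\beta\theta^2/2}\,e^{\beta(h-\theta)^2/2}\,\Phi\big(\sqrt\beta(h-\theta)\big)\Big].
$$

Since $e^{x^2/2}\Phi(x)\le e^{x_+^2/2}$, and $\Phi(x)\ge1/2$ for $x\ge0$,

$$
-Ce^{-\beta\theta^2/2}\le U\le V+Te^{-\beta\theta^2/2},\qquad U\ge V-\theta^2/2-T\log2 .
$$

For $\beta>1$ and $\alpha\le e^{\theta^2/2}$, both $Pe^{-\beta\theta^2/2}$ and $P\,\mathbb EV$ are $o(N)$. Hence, uniformly in $s$,

$$
V(h_1)-o(N)\le\sum_\mu(U-\mathbb EU)\le\sum_\mu(V-\mathbb EV)+o(N).
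$$

The right side is the second sum in (B4) with $\kappa=0$. The treatment of that sum in Appendices B–D uses only $\alpha\kappa^2\to w$ and $\kappa\sqrt\theta\to0$. All the upper bounds therefore hold with $w=v=0$.

For the left side, $V(h_1)\ge x\,\xi^1\cdot s-Nx^2/2-o(N)$ for each $x\ge0$. Summing over $s$ gives

$$
F_N(\Sigma,y)\ge T\log2\cosh\beta(x+y)-x^2/2-o(1),
$$

whose supremum over $x$ is the matching value $F(y)$. Parts (a)–(c) then follow as in Appendix D. ∎
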